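\documentclass[11pt, leqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{\mathrm{d}}
\def\vu{{\vec{u}}}
\def\vv{{\vec{v}}}
\def\vw{{\vec{w}}}
\def\vc{{\vec{c}}}
\def\ve{{\vec{e}}}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\diag{\operatorname{diag}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\fo{\mathfrak{o}}
\def\rO{\mathrm{O}}
\def\onm{\frac{\rO(2n+m-k,k)}{\rO(n+m)\times\rO(n-k,k)}}
\def\ik{isothermic$_k$}
\def\gk{Guichard$_k$}

\begin{document}

\title[Combescure sequences]{A Short Proof of the Correspondence for Combescure Sequences of Isothermic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
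Donaldson and Terng showed that Combescure sequences of \ik\ hypersurfaces in $\R^{n+1}$, and of \gk\ orthogonal co-ordinate systems on $\R^n$, correspond to solutions of certain $U/K$-systems. We give a short proof, valid in every co-dimension. A critical point argument shows that the metric fields of a Combescure sequence have constant inner products. The $\rO(n-k,k)$-valued frame, previously obtained by constructing a connection, proving it flat and integrating it, is then given by inverting a matrix.
\end{abstract}

\maketitle

\section{Introduction}

An isothermic surface in $\R^3$ has a Christoffel dual, whose curvature lines are parallel to its own and whose conformal factor is the reciprocal of its own. Such surfaces are governed by a soliton equation \cite{CGS}, in any co-dimension \cite{BDPT,Bu}. Donaldson and Terng \cite{DT} extended this theory from surfaces to $n$-dimensional submanifolds, replacing Christoffel pairs by Combescure sequences. In this paper we derive their correspondence from the $n$-dimensional form of the reciprocity of conformal factors.

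We begin with their definitions. Fix $1\le k\le n-1$ and $m\ge0$, and put $N=n+m$. Let $J=\diag(\epsilon_1,\ldots,\epsilon_n)$, where the first $n-k$ entries are $1$ and the others are $-1$. We write $\R^{n-k,k}$ for $\R^n$ with the form $(\vu,\vv)_k=\vu^TJ\vv$, and $\langle\ ,\ \rangle$ for the Euclidean inner product. A \emph{null basis} of $\R^{n-k,k}$ is a basis consisting of null vectors. All maps are smooth and are defined on a connected, simply connected open set $\Omega\subset\R^n$ containing $0$.

\begin{definition}
An immersion $f:\Omega\to\R^N$ is \emph{\ik} if its normal bundle is flat, both fundamental forms are diagonal in the co-ordinates $x_1,\ldots,x_n$, and the induced metric is \emph{\gk}, i.e., $\sum_i\epsilon_i|f_{x_i}|^2=0$.
\end{definition}

For $m=1$ these are the \ik\ hypersurfaces, and for $m=0$ they are the \gk\ orthogonal co-ordinate systems.

\begin{definition}
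Isothermic$_k$ immersions $f_1,\ldots,f_r$ are \emph{Combescure transforms} of one another if there are orthonormal fields $\ve_1,\ldots,\ve_n$ such that
\[\D f_\ell=\sum_{i=1}^n u_{\ell i}\ve_i\,\D x_i,\qquad 1\le\ell\le r.\]
The \emph{metric fields} $\vu_\ell=(u_{\ell1},\ldots,u_{\ell n})^T$ are then null, and none of their entries vanishes. We call $\{f_1,\ldots,f_r\}$ a \emph{Combescure sequence} if $r=n$ and the metric fields are linearly independent at each point.
\end{definition}

The main result of \cite{DT} consists of the following statements.
\begin{enumerate}
\item A solution of the $\onm$-system and a null basis determine a Combescure sequence. Another null basis gives Combescure transforms of its members (Theorem \ref{forward}).
\item Every Combescure sequence is obtained in this way (Theorem \ref{converse}).
\item Any $n-1$ Combescure transforms with independent metric fields can be completed to a Combescure sequence (Theorem \ref{complete}).
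\item For $n=2$, Combescure sequences are Christoffel pairs (end of section 4).
\end{enumerate}
As in \cite{DT}, the maps constructed in (1) and (3) may have singular points. Example \ref{cone} shows that this cannot be avoided.

The substance lies in (2), where one has to find a frame $g_2$ with values in $\rO(n-k,k)$. The proof in \cite[Theorems 3.3 and 4.3]{DT} computes the Levi-Civita connection of each $f_\ell$, shows that its coefficients do not depend on $\ell$, and builds a second connection $\tau$ from them. It then solves the differentiated Guichard condition for the remaining derivatives of the metric fields, checks that these fields are parallel for $\tau$, deduces that $\tau$ is flat, integrates $\tau$ to get $g_2$, and finally matches $g_2$ with the metric fields. The constancy of $(\vu_\ell,\vu_{\ell'})_k$ is a consequence of all this.

We prove the constancy first, by a direct argument (Lemma \ref{gram}), and this replaces all the steps just listed. Up to constant factors, $g_2$ is the inverse of the matrix $(\vu_1,\ldots,\vu_n)$. We need no formula for the Levi-Civita connection or for the derivatives of a metric field, and $\tau=g_2^{-1}\D g_2$ is flat by its definition. One algebraic lemma then serves for both directions of the correspondence.

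The other ingredients are known. The $U/K$-system is due to Terng \cite{T}, and Proposition \ref{frames}(a) is the usual Sym formula (cf.\ \cite{BDPT,Bu,DT}). Lemma \ref{cartan} is a case of Cartan's lemma, and Proposition \ref{frames}(b) is a form of the familiar relation between $U/K$-systems and the curved flats of Ferus and Pedit \cite{FP}. A family of Combescure transforms is treated as one matrix-valued map with two orthogonal frames in \cite{BDPT} and, for surfaces, by Schief and Konopelchenko \cite{SK}. For $n=3$ and $m=0$, Szewieczek \cite{Sz} constructs Combescure transforms of Guichard nets that are again Guichard nets.

\medskip
The paper is organised as follows. Section 2 describes the solutions of the system in terms of pairs of frames, section 3 proves the constancy of the inner products, and section 4 deduces (1)--(4).

\section{The $\onm$-system}

Put
\[\delta=\diag(\D x_1,\ldots,\D x_n),\qquad P=\begin{pmatrix}\delta J\\0\end{pmatrix},\]
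so that $P$ is an $N\times n$ matrix of closed 1-forms. The unknown of the system is a map $\xi=(F,\gamma)$, where $F$ is an $n\times n$ matrix with zero diagonal and $\gamma$ is an $n\times m$ matrix. It defines 1-forms
\begin{equation}\label{forms}
\omega=\begin{pmatrix}-\delta JF+F^TJ\delta&-\delta J\gamma\\ \gamma^TJ\delta&0\end{pmatrix},\qquad \tau=(F\delta-\delta F^T)J
\end{equation}
with values in $\fo(N)$ and $\fo(n-k,k)$. For $1\le i,j\le n$ and $1\le\alpha\le m$, their entries are
\begin{equation}\label{entries}
\begin{gathered}
\omega_{ij}=-\epsilon_iF_{ij}\D x_i+\epsilon_jF_{ji}\D x_j,\qquad \omega_{n+\alpha,j}=\epsilon_j\gamma_{j\alpha}\D x_j,\\
\tau_{ij}=\epsilon_j(F_{ij}\D x_j-F_{ji}\D x_i).
\end{gathered}
\end{equation}
By definition, $\xi$ is a \emph{solution} of the $\onm$-system if $\omega$ and $\tau$ are flat.

The forms \eqref{forms} are characterised by a linear equation.

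\begin{lemma}\label{cartan}
Let $\omega$ be an $\fo(N)$-valued 1-form whose lower right $m\times m$ block is zero, and let $\tau$ be an $\fo(n-k,k)$-valued 1-form. They are given by \eqref{forms} for some $\xi$ if and only if
\[\Theta:=\omega\wedge P+P\wedge\tau=0.\]
\end{lemma}

\begin{proof}
The entries of $\Theta$ are
\begin{equation}\label{theta}
\Theta_{ij}=\epsilon_j\omega_{ij}\wedge\D x_j-\epsilon_i\tau_{ij}\wedge\D x_i,\qquad
\Theta_{n+\alpha,j}=\epsilon_j\omega_{n+\alpha,j}\wedge\D x_j.
\end{equation}
So $\Theta_{n+\alpha,j}=0$ means that $\omega_{n+\alpha,j}$ is a multiple of $\D x_j$, which defines $\gamma$. We always have $\Theta_{ii}=0$. For $i\ne j$, if the two terms of $\Theta_{ij}$ cancel then each is divisible by both $\D x_i$ and $\D x_j$. Thus $\Theta_{ij}=0$ means that
\begin{equation}\label{products}
\epsilon_j\omega_{ij}\wedge\D x_j=\epsilon_i\tau_{ij}\wedge\D x_i=-\epsilon_i\epsilon_jF_{ij}\,\D x_i\wedge\D x_j
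\end{equation}
for some function $F_{ij}$. The forms \eqref{entries} satisfy \eqref{products}, and no others do. Indeed, since $\omega$ and $J\tau$ are skew, the equations for $(i,j)$ and $(j,i)$ prescribe the products of $\omega_{ij}$ and of $\tau_{ij}$ with both $\D x_i$ and $\D x_j$, and these products determine a 1-form.
\end{proof}

The \emph{Lax pair} of $\xi$ is
\[\theta_\lambda=\begin{pmatrix}\omega&0\\0&\tau\end{pmatrix}+\lambda A,\qquad A=\begin{pmatrix}0&-P\\JP^T&0\end{pmatrix},\qquad\lambda\in\C.\]
We have $\D A=A\wedge A=0$, and the only blocks of $\theta_0\wedge A+A\wedge\theta_0$ are $-\Theta$ and $J\Theta^T$, which vanish by Lemma \ref{cartan}. Hence $\theta_\lambda$ is flat for every $\lambda$ when $\xi$ is a solution.

Let $\sigma$ be conjugation by $\diag(\I_N,-\I_n)$. An \emph{extended frame} of a solution is a map $E_\lambda$ into the complex orthogonal group of $\diag(\I_N,J)$, holomorphic in $\lambda$, such that
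\[E_\lambda^{-1}\D E_\lambda=\theta_\lambda,\qquad \overline{E_{\bar\lambda}}=E_\lambda=\sigma(E_{-\lambda}).\]
By the Frobenius theorem, the first equation has a unique solution on $\Omega$ with any given value $E_\lambda(0)\in\rO(N)\times\rO(n-k,k)$ independent of $\lambda$. By uniqueness this solution shares the two symmetries of $\theta_\lambda$, so it is an extended frame.

\begin{proposition}\label{frames}\leavevmode
\begin{enumerate}
\item[(a)] If $E_\lambda$ is an extended frame of a solution, then $E_0=\diag(g_1,g_2)$ takes values in $\rO(N)\times\rO(n-k,k)$, and there is a real $N\times n$ matrix-valued map $Y$ with
\[\frac{\partial E}{\partial\lambda}E^{-1}\Big|_{\lambda=0}=\begin{pmatrix}0&Y\\-JY^T&0\end{pmatrix},\qquad \D Y=-g_1Pg_2^{-1}.\]
\item[(b)] Conversely, let $(g_1,g_2):\Omega\to\rO(N)\times\rO(n-k,k)$. Suppose that the lower right $m\times m$ block of $g_1^{-1}\D g_1$ is zero and that $g_1Pg_2^{-1}$ is closed. Then some solution has an extended frame with $E_0=\diag(g_1,g_2)$ and $Y(0)=0$.
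\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Z=\frac{\partial E}{\partial\lambda}E^{-1}|_{\lambda=0}$. The symmetries of $E_\lambda$ show that $E_0$ and $Z$ are real, with $\sigma(E_0)=E_0$ and $\sigma(Z)=-Z$. This gives the block forms. Differentiating $\D E_\lambda=E_\lambda\theta_\lambda$ at $\lambda=0$ gives $\D Z=E_0AE_0^{-1}$, whose upper right block is $-g_1Pg_2^{-1}$.

(b) The forms $\omega=g_1^{-1}\D g_1$ and $\tau=g_2^{-1}\D g_2$ are flat, and the product rule gives
\begin{equation}\label{leibniz}
\D(g_1Pg_2^{-1})=g_1\Theta g_2^{-1}.
\end{equation}
So $\Theta=0$, and by Lemma \ref{cartan} the two forms come from a solution. Take the extended frame with $E_\lambda(0)=\diag(g_1(0),g_2(0))$. Then $Y(0)=0$, and $E_0=\diag(g_1,g_2)$ by uniqueness.
\end{proof}

\section{Guichard metrics}

The following Lemma is the key step.

\begin{lemma}\label{gram}
If two \ik\ immersions $f,\tilde f$ are Combescure transforms of one another, with metric fields $\vu,\vv$, then $(\vu,\vv)_k$ is constant.
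\end{lemma}

\begin{proof}
Fix a point $p$ and an index $j$. Put $h=\tilde f-tf$, where $t$ is the non-zero constant $v_j(p)/u_j(p)$. The vectors $h_{x_i}=(v_i-tu_i)\ve_i$ are mutually orthogonal, so
\[\tfrac12\big(|h_{x_i}|^2\big)_{x_j}=\langle h_{x_ix_j},h_{x_i}\rangle=\pm\langle h_{x_j},h_{x_ix_i}\rangle,\]
where the sign is $+$ for $i=j$ and $-$ otherwise. This vanishes at $p$ for every $i$, because $h_{x_j}(p)=0$. Since $\vu$ and $\vv$ are null,
\[\sum_i\epsilon_i|h_{x_i}|^2=(\vv-t\vu,\vv-t\vu)_k=-2t(\vu,\vv)_k.\]
Hence the $x_j$-derivative of $(\vu,\vv)_k$ vanishes at $p$. Both $p$ and $j$ were arbitrary.
\end{proof}

\section{Isothermic hypersurfaces and submanifolds}

We first pass from solutions to immersions.

\begin{theorem}\label{forward}
Let $(F,\gamma)$ be a solution of the $\onm$-system with an extended frame $E_\lambda$, and let $g_1=(\ve_1,\ldots,\ve_N)$, $g_2$ and $Y$ be as in Proposition \ref{frames}(a).
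\begin{enumerate}
\item[(a)] Let $\vc$ be a null vector and $\vu=-Jg_2^{-1}\vc$. On the open set where $u_1\cdots u_n\ne0$, the map $Y\vc$ is an \ik\ immersion with
\[\I=\sum_iu_i^2\,\D x_i^2,\qquad \II=\sum_{i,\alpha}\epsilon_i\gamma_{i\alpha}u_i\,\D x_i^2\,\ve_{n+\alpha}.\]
\item[(b)] Any two of these maps are Combescure transforms of one another where both are immersions.
\item[(c)] If $\{\vc_1,\ldots,\vc_n\}$ is a null basis, then $\{Y\vc_1,\ldots,Y\vc_n\}$ is a Combescure sequence where its members are immersions.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{frames}(a) and $\D g_1=g_1\omega$ give
\[\D(Y\vc)=\sum_iu_i\ve_i\,\D x_i,\qquad \D\ve_{n+\alpha}=-\sum_i\epsilon_i\gamma_{i\alpha}\ve_i\,\D x_i.\]
So the $\ve_{n+\alpha}$ form a parallel normal frame, and the fundamental forms are as stated. The fields $\ve_i$ do not depend on $\vc$, which gives (b). At each point $\vc\mapsto\vu$ is a linear isometry of $\R^{n-k,k}$. It therefore takes null vectors to null vectors and bases to bases, which completes (a) and (c).
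\end{proof}

(Our $\vu$ has the opposite sign to that of \cite[Theorem 4.1]{DT}.)

For the converse, let $f_1,\ldots,f_r$ be \ik\ immersions that are Combescure transforms of one another. Their common normal bundle is flat and $\Omega$ is simply connected, so we can complete $\ve_1,\ldots,\ve_n$ by parallel normal fields to a map $g_1=(\ve_1,\ldots,\ve_N)$ into $\rO(N)$. The lower right $m\times m$ block of $g_1^{-1}\D g_1$ is then zero. Form the matrices
\[\Phi=(f_1,\ldots,f_r),\qquad V=-J(\vu_1,\ldots,\vu_r),\qquad C=V(0)=(\vc_1,\ldots,\vc_r).\]
The $\vc_\ell$ are null. The definition of the metric fields and Lemma \ref{gram} now read
\begin{equation}\label{two}
\D\Phi=-g_1PV,\qquad V^TJV=C^TJC.
\end{equation}

\begin{theorem}\label{converse}
Let $\{f_1,\ldots,f_n\}$ be a Combescure sequence of \ik\ immersions in $\R^{n+m}$ with $f_\ell(0)=0$. Then there are a solution of the $\onm$-system, an extended frame and a null basis $\{\vc_1,\ldots,\vc_n\}$ such that $f_\ell=Y\vc_\ell$ on $\Omega$ for all $\ell$.
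\end{theorem}

\begin{proof}
The matrix $V$ is invertible, so the columns of $C$ form a null basis. Put $g_2=CV^{-1}$. By \eqref{two}, $g_2$ takes values in $\rO(n-k,k)$ and
\[g_1Pg_2^{-1}=-\D(\Phi C^{-1}).\]
This form is closed, so Proposition \ref{frames} gives a solution and an extended frame with $\D Y=\D(\Phi C^{-1})$ and $Y(0)=0$. Hence $\Phi=YC$.
\end{proof}

This proves the correspondence (1), (2).

\medskip\noindent{\bf Completing a sequence}\nopagebreak
\smallskip

When one member is missing, $V$ is not square, and we replace its inverse by Witt's theorem \cite[Chapter III]{A}: an injective linear map from any subspace of $\R^{n-k,k}$ into $\R^{n-k,k}$ that preserves $(\ ,\ )_k$ extends to an element of $\rO(n-k,k)$.

\begin{theorem}\label{complete}
Let $f_1,\ldots,f_{n-1}$ be \ik\ immersions with $f_\ell(0)=0$ that are Combescure transforms of one another and have pointwise independent metric fields. Then there are a solution, an extended frame and a null basis $\{\vc_1,\ldots,\vc_n\}$ such that $f_\ell=Y\vc_\ell$ on $\Omega$ for $\ell<n$. Thus $f_n=Y\vc_n$ completes a Combescure sequence where it is an immersion. We can choose $\vc_n$ so that $f_n$ is an immersion near any given point $p$.
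\end{theorem}

\begin{proof}
Let $\mathcal V$ be the set of $n\times(n-1)$ matrices $W$ of rank $n-1$ with $W^TJW=C^TJC$. The map $W\mapsto W^TJW$ into the symmetric matrices is a submersion at matrices of full rank, so $\mathcal V$ is a manifold of dimension $n(n-1)/2$. The group $\rO(n-k,k)$ has the same dimension and acts transitively on $\mathcal V$ by Witt's theorem. Hence $g\mapsto g^{-1}C$ is a covering of $\mathcal V$. By \eqref{two}, $V$ maps $\Omega$ into $\mathcal V$, so it lifts: $V=g_2^{-1}C$ with $g_2:\Omega\to\rO(n-k,k)$ smooth.

Define $\omega,\tau,\Theta$ from $g_1,g_2$ as in \eqref{leibniz}. Differentiating $\D\Phi=-g_1Pg_2^{-1}C$ gives $\Theta V=0$. We show that $\Theta=0$ at each point.

The last $m$ rows of $\Theta$ vanish by \eqref{theta}, since the second fundamental form of $f_1$ is diagonal. The other rows all annihilate the hyperplane spanned by the columns of $V$, so $\Theta_{ij}=\eta_is_j$ for some 2-forms $\eta_i$ and scalars $s_j$. As $\eta_js_j=\Theta_{jj}=0$, one of $\Theta_{ij}$ and $\Theta_{ji}$ is zero for each $i\neq j$. In either case \eqref{products} shows that $\omega_{ij}$ and $\tau_{ij}$ lie in the span of $\D x_i$ and $\D x_j$. So $\Theta_{ij}=\rho_{ij}\,\D x_i\wedge\D x_j$, and the first column of $\Theta V=0$ becomes
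\[\sum_{j\ne i}\rho_{ij}\epsilon_ju_{1j}\,\D x_i\wedge\D x_j=0.\]
No $u_{1j}$ vanishes, so $\Theta=0$. By \eqref{leibniz} and Proposition \ref{frames}, there are a solution and an extended frame with $\Phi=YC$.

Finally, the vectors obtained from $\vu_1(p)$ by changing the signs of entries are null, have no zero entry, and span $\R^n$. One of them, $\vw$, is independent of $\vu_1(p),\ldots,\vu_{n-1}(p)$. Take $\vc_n=-g_2(p)J\vw$ and apply Theorem \ref{forward}.
\end{proof}

\begin{example}\label{cone}
It may be impossible to choose $f_n$ to be an immersion on all of $\Omega$. Take $n=3$, $k=m=1$, $\Omega=\R^3$ and
\[f_\pm=e^{\pm x_3}(\cos x_1,\sin x_1,\cos x_2,\sin x_2).\]
These are isothermic$_1$ and are Combescure transforms of one another, with metric fields $e^{\pm x_3}(1,1,\pm\sqrt2)^T$. Suppose that a third immersion, with metric field $\vw$, completes the sequence on $\R^3$. Independence means that $w_1\ne w_2$. By Lemma \ref{gram},
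\[a=e^{x_3}(w_1+w_2-\sqrt2w_3),\qquad b=e^{-x_3}(w_1+w_2+\sqrt2w_3)\]
are constant, and $ab=-(w_1-w_2)^2<0$ since $\vw$ is null. So $w_1-w_2$ is constant, while $2(w_1+w_2)=ae^{-x_3}+be^{x_3}$ takes every real value. Then $w_1$ vanishes somewhere, a contradiction.
\end{example}

\medskip\noindent{\bf Christoffel pairs}\nopagebreak
\smallskip

Let $n=2$, and let $\{f_1,f_2\}$ be a Combescure sequence. Choose the signs of $\ve_1,\ve_2$ so that $\vu_1=e^q(1,1)^T$. The field $\vu_2$ is null and independent of $\vu_1$, so $\vu_2=s(1,-1)^T$ with $s\ne0$. By Lemma \ref{gram}, $se^q$ is a constant $c$. Therefore
\[\D f_1=e^q(\ve_1\D x_1+\ve_2\D x_2),\qquad \D f_2=ce^{-q}(\ve_1\D x_1-\ve_2\D x_2),\]
and $f_2$ is a Christoffel dual of $f_1$. This proves (4).

\end{document}
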